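\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kcov}{\mathrel{\prec\!\!\cdot}}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}

\begin{document}

\title[Rectangles and order ideals in the $k$-Young lattice]
{Rectangles and order ideals in the $k$-Young lattice\\ by counting down columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe and Morse proved that union with a $k$-rectangle maps the $k$-Young
lattice isomorphically onto the set of partitions above that rectangle. They
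also identified the order ideal generated by an $m\times n$ rectangle with an
induced subposet of the Young lattice. We prove both theorems directly from
the definition of the order. Each column of a partition is numbered from the
top by a counter with a simple reset rule, and $k$-conjugates are compared by
counting entries. The proofs use no cores, no affine permutations, and no
classification of covers by residues.
\end{abstract}

\maketitle

\section{Introduction}

Inclusion of diagrams makes the set of partitions into the Young lattice. Its
best known order ideals are the posets $L(m,n)$ of partitions contained in a
rectangle $(m^n)$. They are self-dual distributive lattices, and their ranks
are counted by Gaussian polynomials \cite[Chapters 1 and 3]{St}:
\begin{equation}\label{gauss}
\sum_{\lambda\subseteq(m^n)}q^{|\lambda|}=\qbin{m+n}{m}.
\end{equation}

The theory of $k$-Schur functions \cite{LLM} leads to a weaker order $\preceq$
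on the partitions with parts at most $k$. It is built from the $k$-conjugate
$\lambda^{\omega_k}$, an analogue of the conjugate $\lambda'$: one moves up by
adding a cell to $\lambda$, provided that $\lambda^{\omega_k}$ also grows by a
cell. The resulting poset is the $k$-Young lattice $Y^k$.

Lapointe and Morse \cite{LM} proved two principal results about $Y^k$. The
first \cite[Theorem~20]{LM} states that for every $k$-rectangle
$R=(\ell^{k+1-\ell})$,
\begin{equation}\label{mainA}
\lambda\cup R\preceq\mu
\quad\iff\quad
\mu=\bar\mu\cup R\ \text{ for some }\bar\mu\succeq\lambda .
\end{equation}
The second \cite[Theorems~27 and~31]{LM} concerns the order ideal $L^k(m,n)$
generated by $(m^n)$ in $Y^k$. It states that
\begin{equation}\label{mainB}
L^k(m,n)=\{\lambda\subseteq(m^n):
\text{$\lambda$ has at most $k-m+1$ parts smaller than $m$}\},
\end{equation}
and that on this set $\preceq$ coincides with inclusion. We give short proofs
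of both results, in Theorems~\ref{translate} and~\ref{ideal}.

In \cite{LM}, both proofs rely on a theorem from \cite{LM3}, obtained through
$(k+1)$-cores, that classifies the covers of $Y^k$ by the residues of corners.
The proof of \eqref{mainA} also needs a region by region comparison of hooks
in two skew diagrams, and a further argument that locates two corners of equal
residue. One can instead view $k$-rectangles as translations of alcoves (see
\cite{BWZ}), but this presupposes the isomorphism between $Y^k$ and the affine
weak order, again from \cite{LM3}.

The closest earlier work is that of Konvalinka \cite{K} on the residue and
quotient tables introduced in \cite{FK}. He computes $k$-conjugates from these
tables \cite[\S4]{K}, describes covers and weak strips by them \cite[\S5]{K},
and applies that description to $k$-rectangles \cite[\S6]{K}. Statement
\eqref{mainA} follows from his description of covers. The filling used below
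is a cell by cell form of his tables, and the formula for the $k$-conjugate in
Proposition~\ref{count} is equivalent to his Proposition~4.1. We include a
one-paragraph proof of it.

Our contribution is to show that, with the formula in this form, no
description of the covers is needed. Containment of $k$-conjugates becomes a
comparison of how often each entry occurs in two fillings. A $k$-rectangle
inserts one full turn of a counter into each column it meets. The forbidden
steps in \eqref{mainA} and the forbidden partitions in \eqref{mainB} are each
ruled out by counting the occurrences of a single number. From earlier work we
use only the definitions and, for the final enumeration, \eqref{gauss}.

We conclude by recovering the lattice properties and the rank-generating
function of $L^k(m,n)$. The unimodality conjectures of \cite{LM} are not
addressed here.

\section{Definitions}

Fix $k\geq1$, and let $\mathcal P^k$ be the set of partitions whose parts are
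at most $k$. Parts are positive. Diagrams are drawn with the longest row, row
$1$, at the bottom, and $(i,j)$ is the square in row $i$ and column $j$. Thus
$\lambda'_j$ is the length of column $j$, and $\lambda\subseteq\mu$ if and only
if $\lambda'_j\leq\mu'_j$ for all $j$. We write $\lambda\wedge\mu$ and
$\lambda\vee\mu$ for the intersection and the union of two diagrams.

The partition $\lambda\cup\nu$ has as its parts those of $\lambda$ together
with those of $\nu$. Since $(\lambda\cup\nu)'_j=\lambda'_j+\nu'_j$, we have
\begin{equation}\label{cancel}
\lambda\subseteq\mu\quad\iff\quad\lambda\cup\nu\subseteq\mu\cup\nu .
\end{equation}
A {\bf $k$-rectangle} is a partition $(\ell^a)$ with $\ell,a\geq1$ and
$\ell+a=k+1$.

Let $D=\gamma/\rho$ be a skew diagram. The {\bf hook-length} of a square
$(i,j)\in\gamma$ is the number of cells of $D$ that lie weakly to its right in
row $i$ or above it in column $j$. This applies also to the squares of $\rho$.

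\section{Conjugation of $k$-bounded partitions}

We begin with the definition of the $k$-conjugate, in the form used in
\cite{LM}.

\begin{definition}\label{skew}
The {\bf $k$-skew diagram} of $\lambda\in\mathcal P^k$ is the skew diagram
$D=\gamma/\rho$ with $\lambda_i$ cells in row $i$, for every $i$, in which the
cells of $D$ have hook-length at most $k$ and the squares of $\rho$ have
hook-length greater than $k$. (There is exactly one such diagram \cite{LM3}.)
The {\bf $k$-conjugate} $\lambda^{\omega_k}$ is the partition formed by the
column lengths of $D$.
\end{definition}

These column lengths can be found without moving the rows of $\lambda$.

\begin{definition}\label{filling}
The {\bf $k$-filling} of $\lambda\in\mathcal P^k$ numbers each column of
$\lambda$ from the top down. A cell in row $i$ receives $t+1$ if the cell
directly above it has an entry $t$ with $t+\lambda_i\leq k$. In all other
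cases it receives $1$. Let $c_s(\lambda)$ be the number of entries equal
to~$s$.
\end{definition}

\begin{example}\label{ex}
Let $k=4$ and $\lambda=(4,3,2,2,1,1)$. On the left is the $k$-filling. On the
right is the $k$-skew diagram, with each column numbered from its top and with
dots for the squares of $\rho$.
\[
\begin{array}{cccc}
1\\ 2\\ 3&1\\ 1&2\\ 2&1&1\\ 1&1&1&1
\end{array}
\qquad\qquad
\begin{array}{ccccccccc}
1\\ 2\\ 3&1\\ \cdot&2&1\\ \cdot&\cdot&2&1&1\\
\cdot&\cdot&\cdot&\cdot&\cdot&1&1&1&1
\end{array}
\]
Here $(c_1,c_2,c_3)=(9,3,1)$, which is the conjugate of
$\lambda^{\omega_4}=(3,2,2,1^6)$.
\end{example}

Two facts are immediate from Definition~\ref{filling}.

\begin{property}\label{basic}
In a $k$-filling:

\noindent (i) the entries in a row of length $\ell$ are at most $k+1-\ell$;

\noindent (ii) if the top $s$ cells of a column lie in rows of length at most
$k+1-s$, then they read $1,2,\dots,s$.
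\end{property}

In Example~\ref{ex}, corresponding rows of the two arrays hold the same
numbers. This is always so, and it gives our one tool.

\begin{proposition}\label{count}
For $\lambda\in\mathcal P^k$ and $s\geq1$, we have
$(\lambda^{\omega_k})'_s=c_s(\lambda)$.
\end{proposition}

\begin{proof}
Label the cells in each column of the $k$-skew diagram $D=\gamma/\rho$ by
$1,2,\dots$ from the top. The label $s$ then occurs $(\lambda^{\omega_k})'_s$
times. Let $(i+1,j)\in D$ have label $t$, where $i\geq1$. If the square $(i,j)$
is not in $D$, then it is in $\rho$ and has hook-length $t+\lambda_i$, so
$t+\lambda_i>k$. If it is in $D$, then the leftmost cell of row $i$ has at
least $t$ cells above it, because $D$ is a skew diagram, so
$t+\lambda_i\leq k$. Hence the multiset of labels in row $i$ arises from that
in row $i+1$ by the following rule: keep the numbers $t$ with
$t+\lambda_i\leq k$, add $1$ to each, and append $1$'s until there are
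$\lambda_i$ numbers. The rows of the $k$-filling obey the same rule. By
induction from the top row, which holds only $1$'s in both cases, each row of
$D$ carries the same multiset as the corresponding row of the $k$-filling.
\end{proof}

\begin{remark}
The row by row growth of $D$ goes back to \cite[\S7]{LLM}, and the rule above
is also the inductive step of \cite[Proposition~4.1]{K}. If $\lambda$ has a
row of length $\ell$, then the lowest such row of the $k$-filling, reduced
modulo $k+1-\ell$, is column $\ell$ of the residue table of \cite{K}.
\end{remark}

We can now see the effect of a $k$-rectangle on the $k$-conjugate
\cite[Theorem~10]{LM}.

\begin{theorem}\label{rect}
If $\lambda\in\mathcal P^k$ and $R=(\ell^a)$ is a $k$-rectangle, then
$(\lambda\cup R)^{\omega_k}=\lambda^{\omega_k}\cup R'$.
\end{theorem}

\begin{proof}
Insert $R$ into $\lambda$ as a block, above the rows of length at least $\ell$
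and beneath the shorter rows. The entries above the block, and those in
columns to its right, do not change. Consider one of the first $\ell$ columns.
Inside the block, an entry $t<a$ is followed by $t+1$ and any other entry is
followed by $1$.

If an entry $t<a$ lies directly above the block, then the block reads
$t+1,\dots,a,1,\dots,t$, and the column resumes from $t$ as it did before.
Otherwise the block reads $1,\dots,a$. The next cell, if there is one, lies in
a row of length at least $\ell$, so it receives $1$ with or without the block.

In both cases the column keeps its old entries and gains one copy of each of
$1,\dots,a$. Thus $c_s$ increases by $\ell$ for $s\leq a$ and is unchanged for
$s>a$. These increments are the column lengths of $R'=(a^\ell)$, so the
theorem follows from Proposition~\ref{count}.
\end{proof}

\section{$k$-Young lattices}

\begin{definition}\label{order}
For $\lambda,\mu\in\mathcal P^k$, write $\lambda\kcov\mu$ when
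$|\mu|=|\lambda|+1$, $\lambda\subseteq\mu$ and
$\lambda^{\omega_k}\subseteq\mu^{\omega_k}$. The order $\preceq$ of $Y^k$ is
the reflexive and transitive closure of $\kcov$.
\end{definition}

By Proposition~\ref{count}, the last of the three conditions can be tested on
fillings:
\begin{equation}\label{test}
\lambda^{\omega_k}\subseteq\mu^{\omega_k}
\quad\iff\quad
c_s(\lambda)\leq c_s(\mu)\ \text{ for all }s .
\end{equation}
This shows at once that a step up in $Y^k$ cannot destroy a $k$-rectangle, a
fact that is also a special case of the description of covers in
\cite[\S5]{K}.

\begin{proposition}\label{persist}
Let $(\ell^a)$ be a $k$-rectangle. If $\nu\kcov\mu$ and $\nu$ has at least $a$
parts equal to $\ell$, then so does $\mu$.
\end{proposition}

\begin{proof}
Suppose not. Then $\nu$ has exactly $a$ rows of length $\ell$, and $\mu$ is
obtained by lengthening the lowest of them, say row $r$. Above row $r$ the two
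$k$-fillings agree. Rows $1,\dots,r$ of $\mu$ are longer than $\ell$, so they
contain no entry $a$ by Property~\ref{basic}(i). In $\nu$, the top $a$ cells
of column $\ell$ are those in the rows of length $\ell$, so the cell
$(r,\ell)$ has entry $a$ by Property~\ref{basic}(ii). Hence
$c_a(\mu)<c_a(\nu)$, contrary to \eqref{test}.
\end{proof}

The first main theorem now follows by passing along chains, as in \cite{LM}.

\begin{theorem}\label{translate}
Let $\lambda,\mu\in\mathcal P^k$ and let $R$ be a $k$-rectangle. Then
$\lambda\cup R\preceq\mu$ if and only if $\mu=\bar\mu\cup R$ for some
$\bar\mu\in\mathcal P^k$ with $\lambda\preceq\bar\mu$. In particular,
$\lambda\preceq\mu$ if and only if $\lambda\cup R\preceq\mu\cup R$.
\end{theorem}

\begin{proof}
For $\alpha,\beta\in\mathcal P^k$, apply \eqref{cancel} to $\alpha,\beta$ and,
using Theorem~\ref{rect}, to their $k$-conjugates. This gives
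\[
\alpha\kcov\beta\quad\iff\quad\alpha\cup R\kcov\beta\cup R .
\]
So adding $R$ to each member of a saturated chain from $\lambda$ to $\bar\mu$
gives a saturated chain from $\lambda\cup R$ to $\bar\mu\cup R$. Conversely,
by Proposition~\ref{persist}, every member of a saturated chain from
$\lambda\cup R$ to $\mu$ has the form $\alpha\cup R$. Removing $R$ from each
member gives a saturated chain from $\lambda$ to a partition $\bar\mu$ with
$\bar\mu\cup R=\mu$.
\end{proof}

\section{Principal order ideal}

From now on, fix $1\leq m\leq k$ and $n\geq1$, and put $a=k-m+1$. Let
\[
L^k(m,n)=\{\lambda\in\mathcal P^k:\lambda\preceq(m^n)\}
\qquad\text{and}\qquad
S=\{\lambda\subseteq(m^n):\lambda'_1\leq\lambda'_m+a\}.
\]
Since $\lambda'_1-\lambda'_m$ counts the parts smaller than $m$, the set $S$
is the right side of \eqref{mainB}. The inequality defining $S$ is preserved
when we take maxima or minima of column lengths, so $S$ is closed under $\vee$
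and $\wedge$. Membership in $S$ can be read from the $k$-filling.

\begin{proposition}\label{periodic}
Let $\lambda\subseteq(m^n)$. If $\lambda\in S$, then every column of its
$k$-filling is an initial segment of the periodic word
$1,2,\dots,a,1,2,\dots,a,\dots$. If $\lambda\notin S$, then
$c_{a+1}(\lambda)>0$.
\end{proposition}

\begin{proof}
All rows have length at most $m=k+1-a$. By Property~\ref{basic}(ii), each
column therefore begins $1,\dots,a$, as far as it goes. Any further cell has
at least $a$ rows above it. If $\lambda\in S$, such a cell lies in a row of
length $m$, where $t<a$ is followed by $t+1$ and $a$ is followed by $1$. If
$\lambda\notin S$, the top $a+1$ cells of the first column lie in rows of
length at most $m-1=k+1-(a+1)$, so they read $1,\dots,a+1$.
\end{proof}

\begin{theorem}\label{ideal}
The elements of $L^k(m,n)$ are the partitions contained in $(m^n)$ with at
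most $k-m+1$ parts smaller than $m$. For two such partitions,
$\lambda\preceq\mu$ if and only if $\lambda\subseteq\mu$.
\end{theorem}

\begin{proof}
By Definition~\ref{order} and \eqref{test}, $\lambda\preceq\mu$ implies that
$\lambda\subseteq\mu$ and that $c_s(\lambda)\leq c_s(\mu)$ for all $s$. The
rectangle $(m^n)$ has no entry $a+1$, so neither does any
$\lambda\preceq(m^n)$. Thus $L^k(m,n)\subseteq S$ by
Proposition~\ref{periodic}.

Now let $\lambda\subseteq\mu$ be elements of $S$. As in \cite{LM}, we fill in
$\mu/\lambda$ row by row. For $0\leq t\leq mn$, let $\kappa_t$ be the partition
of $t$ of the form $(m,\dots,m,j)$. It has at most one part smaller than $m$,
so it lies in $S$. The partitions
\[
\lambda\vee(\mu\wedge\kappa_t),\qquad t=0,1,\dots,mn,
\]
therefore lie in $S$. They run from $\lambda$ to $\mu$, gaining at most one
cell at each step. By Proposition~\ref{periodic}, gaining a cell within $S$
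extends the word of one column by a letter and leaves the other words alone,
so no $c_s$ decreases. By \eqref{test}, each such step is a cover in $Y^k$,
and $\lambda\preceq\mu$. Taking $\mu=(m^n)$ gives $S\subseteq L^k(m,n)$.
\end{proof}

\section{Further properties of the ideals}

The structural results of \cite[\S6]{LM} follow from the inequality that
defines $S$.

\begin{corollary}
The poset $L^k(m,n)$ is a self-dual distributive lattice, graded of rank $mn$.
It is an induced subposet of $L^{k+1}(m,n)$, and it equals $L(m,n)$ when
$n\leq k-m+1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ideal}, $L^k(m,n)$ is the set $S$ ordered by inclusion. This
is a sublattice of $L(m,n)$ containing $\emptyset$ and $(m^n)$, and each of
its covers adds one cell. Complementation in $(m^n)$ replaces $\lambda'_j$ by
$n-\lambda'_{m+1-j}$, so it reverses inclusion and preserves
$\lambda'_1-\lambda'_m$. Finally, the inequality
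$\lambda'_1\leq\lambda'_m+a$ weakens as $k$ grows, and it always holds when
$n\leq a$.
\end{proof}

\section{Rank-generating function}

For completeness, we recall how \cite[\S7]{LM} derives the enumeration from
Theorem~\ref{ideal}.

\begin{theorem}
For $1\leq m\leq k$ and $n\geq k-m+1$,
\begin{equation}
\sum_{\lambda\in L^k(m,n)}q^{|\lambda|}
=\qbin{k+1}{m}+q^{k+1}\,\frac{1-q^{m(n-k+m-1)}}{1-q^m}\qbin{k}{m-1}.
\end{equation}
In particular, $|L^k(m,n)|=\binom{k+1}{m}+(n-k+m-1)\binom{k}{m-1}$.
\end{theorem}

\begin{proof}
The elements of $S$ with at most $a$ rows are all the partitions contained in
$(m^a)$, and they give the first term by \eqref{gauss}. An element with $a+i$
rows, where $1\leq i\leq n-a$, consists of $i$ rows of length $m$ beneath $a$
nonempty rows. Deleting the first column of those $a$ rows leaves an arbitrary
partition contained in $((m-1)^a)$. These elements therefore contribute
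\[
q^{mi+a}\qbin{k}{m-1}.
\]
Sum over $i$, using $m+a=k+1$, and let $q\to1$ for the number of elements.
\end{proof}

\end{document}
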